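\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Regularization and convergence in total variation\\ without inverting the Malliavin matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bally, Caramellino and Poly proved that a rate of convergence in a smooth Wasserstein distance passes to total variation, with an arbitrarily small loss, when the Malliavin determinants converge as well and the limit is non degenerate. Their argument imports Sobolev estimates for iterated weights built from the inverse of the Malliavin matrix. We give a short, self-contained proof which does not need these estimates. The cut-off on the determinant is treated as a part of the test function. All the random weights are then polynomial, and the Leibniz rule is enough to bound them. We recover the regularization lemma and the total variation bound in the original abstract framework, with the original dependence on the Sobolev norms.
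\end{abstract}

\tableofcontents

\section{Introduction}

Malliavin calculus was created to prove that certain laws are smooth. Its integration by parts formula has since found another use, which is to strengthen a known limit theorem into convergence in total variation; see for instance \cite{NP,NNP,BC,BKZ}. In this direction, Bally, Caramellino and Poly \cite{BCP} obtained two results which hold in an abstract framework of Dirichlet form type. The purpose of this note is to simplify their proof.

\medskip

The first result is a regularization lemma. Let $F$ be a smooth random vector and $\Delta_F$ the determinant of its Malliavin matrix $\sigma_F$. Let $f_\delta$ be the convolution of $f$ with a super kernel at scale $\delta$. Then (see Lemma \ref{RL}, which also allows derivatives of $f$)
\begin{equation}\label{I1}
|\E(f(F))-\E(f_\delta(F))|\le C\|f\|_\infty\Big(\PP(\Delta_F\le\eta)+\frac{\delta^q}{\eta^{2q}}\,\cC_{q,1}(F)\Big),
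\end{equation}
where $\cC_{q,1}(F)$ is built from the Sobolev norms of $F$. The second result, the main one of \cite{BCP}, says that if $F$ is non degenerate then (see Theorem \ref{main} and Corollary \ref{cor})
\begin{equation}\label{I2}
d_{TV}(F,G)\le C\big(d_p(F,G)+d_{p'}(\Delta_F,\Delta_G)\big)^{1-\varepsilon}.
\end{equation}
Here $d_p$ and $d_{p'}$ are distances defined by smooth test functions. The vector $G$ has to be smooth, but it may be degenerate.

\medskip

The difficult step behind both results is the estimate of the weights in the iterated and localized integration by parts formula. This is Lemma 2.4 of \cite{BCP}, whose proof is in the Appendix of \cite{CLT}; see also \cite[Appendix B]{BC2}. The weights contain $\sigma_F^{-1}$ and a cut-off $u(\Delta_F/\eta)$. One therefore has to control the derivatives of every order of an inverse matrix and of a composite function, and to follow the powers of $\eta$ through the iteration. R\'asonyi \cite{Ra} later gave a short Fourier argument for the case where both vectors are non degenerate. It takes the usual Malliavin bounds on densities as an input, so it does not remove this step. Related bounds for Sobolev mappings on Gaussian spaces are in \cite{KZ}.

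\medskip

We avoid the step by keeping the cut-off out of the weight. One integration by parts turns
\[
\E\big(\partial_i g(F)\,u(\Delta_F/\eta)\,Z\big)\quad\mbox{into}\quad
-\eta^{-2}\sum_{j=1}^2\E\big(g(F)\,u_j(\Delta_F/\eta)\,Z_j\big).
\]
The functions $u_1=u/x^2$ and $u_2=(u/x)'$ are again cut-offs, and $Z_1,Z_2$ are polynomial expressions which do not depend on $\eta$ or on $u$. So the formula can be iterated as it stands. All the divisions are performed on a fixed function of one real variable, Sobolev norms are taken only of polynomials, and each step costs exactly $\eta^{-2}$. This is the content of Lemmas \ref{step} and \ref{key}. After that, (\ref{I2}) requires the choice of a single parameter, and its variant for characteristic functions follows from Plancherel's formula.

\medskip

Several ingredients are borrowed. The use of cofactors in place of $\sigma_F^{-1}$ goes back to the early Malliavin calculus \cite{S}, and it serves for a single integration by parts in \cite{NNP,BKZ}. The smoothing by a super kernel comes from \cite{CLT,BCP}. The transfer of the small ball estimate to $\Delta_G$, and the truncation in space used for characteristic functions, come from \cite{BCP}. Our contribution is the induction just described and the shorter deduction of (\ref{I2}). No result of these papers is used in Sections 2 and 3. We do not discuss the estimates of \cite{BCP} on densities. Statement numbers in \cite{BCP} refer to the arXiv version of July 2019.

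\section{Abstract framework}

We work in the setting of \cite{BCP}. Let $C_p^\infty$ denote the smooth functions whose derivatives of all orders have polynomial growth, and $C_b^\infty$ those whose derivatives of all orders are bounded. On a probability space $(\Omega,\mathcal F,\PP)$ we are given:
\begin{itemize}
\item[$\clubsuit$] a set $\cE\subset\cap_{p>1}L^p(\Omega)$ such that $\varphi(Y)\in\cE$ whenever $Y\in\cE^k$ and $\varphi\in C_p^\infty(\R^k)$;
\item[$\clubsuit$] a symmetric bilinear map $\Gamma:\cE\times\cE\to\cE$ and a linear map $L:\cE\to\cE$.
\end{itemize}
They obey two rules.
\begin{itemize}
\item[$\blacklozenge$] \textbf{[Chain rule]} $\Gamma(\varphi(Y),Z)=\sum_j\partial_j\varphi(Y)\Gamma(Y_j,Z)$.
\item[$\blacklozenge$] \textbf{[Duality formula]} $\E(\Gamma(Y,Z))=-\E(Y\,LZ)$.
\end{itemize}

Fix $F\in\cE^d$ and set $\sigma_F^{ij}=\Gamma(F_i,F_j)$ and $\Delta=\Delta_F=\det\sigma_F$. Let $(a_{ij})$ be the cofactor matrix of $\sigma_F$, so that $a\,\sigma_F=\Delta\,\mathrm{Id}$. For $Z\in\cE$ put
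\[
X_iZ=\sum_{k=1}^d a_{ik}\Gamma(F_k,Z),\qquad
b_i=\sum_{k=1}^d\big(a_{ik}LF_k+\Gamma(F_k,a_{ik})\big).
\]
The operator $X_i$ satisfies the chain rule. Moreover $X_iZ+b_iZ=\sum_k\big(\Gamma(F_k,a_{ik}Z)+a_{ik}Z\,LF_k\big)$. Hence, by Cramer's rule and by duality,
\begin{equation}\label{X}
X_i\big(g(F)\big)=\Delta\,\partial_ig(F),\qquad \E(X_iZ+b_iZ)=0 .
\end{equation}

Let $\cU$ be the set of the functions $u\in C_b^\infty(\R)$ which vanish on $(-\infty,1/2]$. It is stable under differentiation and under division by $x$.

\begin{lemma}\label{step}
For $u\in\cU$ and $Z\in\cE$ define $u_1,u_2\in\cU$ and $Z_1,Z_2\in\cE$ by
\[
u_1=\frac{u}{x^2},\qquad u_2=\Big(\frac ux\Big)',\qquad Z_1=\Delta\,(X_iZ+b_iZ),\qquad Z_2=Z\,X_i\Delta .
\]
Then, for every $g\in C_b^\infty(\R^d)$ and $\eta>0$,
\begin{equation}\label{IP}
\E\big(\partial_ig(F)\,u(\Delta/\eta)\,Z\big)=-\frac1{\eta^{2}}\sum_{j=1}^2\E\big(g(F)\,u_j(\Delta/\eta)\,Z_j\big).
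\end{equation}
\end{lemma}

\textbf{Proof.} Let $v=u/x$ and $W=g(F)\,v(\Delta/\eta)\,Z\in\cE$. We have $\Delta\,v(\Delta/\eta)=\eta\,u(\Delta/\eta)$ and $v(\Delta/\eta)=\eta^{-1}\Delta\,u_1(\Delta/\eta)$. So the chain rule gives
\[
X_iW+b_iW=\eta\,\partial_ig(F)\,u(\Delta/\eta)\,Z+\eta^{-1}g(F)\big(u_1(\Delta/\eta)Z_1+u_2(\Delta/\eta)Z_2\big).
\]
By (\ref{X}), the left hand side has mean zero. $\square$

\subsection{Norms}

As in \cite{BCP}, we suppose that $\Gamma$ comes from a gradient.
\begin{itemize}
\item[$\clubsuit$] There are a separable Hilbert space $\cH$ and a linear map $D:\cE\to\cap_{p>1}L^p(\Omega;\cH)$ which satisfies the chain rule, with $\Gamma(Y,Z)=\langle DY,DZ\rangle$ and $D_hZ:=\langle DZ,h\rangle\in\cE$ for $h\in\cH$. Its iterates $D^j$ take values in $\cap_{p>1}L^p(\Omega;\cH^{\otimes j})$.
\end{itemize}
We use the pointwise norms
\[
|Z|_{1,k}=\sum_{j=1}^k|D^jZ|_{\cH^{\otimes j}},\qquad |Z|_k=|Z|+|Z|_{1,k},
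\]
summed over the components in the case of a vector. The constants of \cite{BCP} are
\[
\cC_n(F)=\big(|F|_{1,n+1}+|LF|_n\big)^n\big(1+|F|_{1,n+1}\big)^{4dn},\qquad \cC_{n,p}(F)=\|\cC_n(F)\|_p .
\]
From now on, $C$ may depend on $d$, on the orders and exponents in the statement, and on the fixed cut-offs and kernel. It never depends on the random variables, on the test function, or on $\eta$ and $\delta$.

All we need about the norms is the Leibniz rule:
\begin{equation}\label{Leib}
|YZ|_k\le2^k|Y|_k|Z|_k,\qquad |\Gamma(Y,Z)|_k\le2^k|Y|_{1,k+1}|Z|_{1,k+1}.
\end{equation}
The first inequality follows from $|D^j(YZ)|\le\sum_i\binom ji|D^iY||D^{j-i}Z|$. For the second, write $\Gamma(Y,Z)=\sum_lD_{e_l}Y\,D_{e_l}Z$ in an orthonormal basis, apply this bound to each term, and use the Cauchy--Schwarz inequality in $l$. The differentiated series converge in $L^2$ by the same bounds, and termwise differentiation is allowed because $D$ is closable. Indeed, if $Y_n\to0$ and $DY_n\to U$ in $L^2$, then $\E\langle U,DY_m\rangle=-\lim_n\E(Y_nLY_m)=0$ for all $m$, so $U=0$.

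\begin{lemma}\label{key}
Let $F\in\cE^d$, $u\in\cU$, $f\in C_b^\infty(\R^d)$ and $\eta>0$. For every multi-index $\alpha$ of length $n$,
\[
\big|\E\big(\partial_\alpha f(F)\,u(\Delta_F/\eta)\big)\big|\le C\eta^{-2n}\|f\|_\infty\,\cC_{n,1}(F).
\]
\end{lemma}

\textbf{Proof.} Put $s=|F|_{1,n+1}$, $\ell=|LF|_n$ and $M=s^{4d-2}(s+\ell)$. By (\ref{Leib}), $|\sigma_F^{ij}|_n\le Cs^2$, and therefore $|a_{ij}|_n\le Cs^{2d-2}$ and $|\Delta|_n\le Cs^{2d}$. For $k<n$, (\ref{Leib}) then gives $|X_iZ|_k\le Cs^{2d-1}|Z|_{k+1}$ and $|b_i|_k\le Cs^{2d-2}(s+\ell)$. So the weights of Lemma \ref{step} satisfy
\begin{equation}\label{Z}
|Z_1|_k+|Z_2|_k\le CM|Z|_{k+1}.
\end{equation}
We claim that for $|\beta|=k\le n$, for all $u\in\cU$ and all $Z\in\cE$,
\[
\big|\E\big(\partial_\beta f(F)\,u(\Delta/\eta)\,Z\big)\big|\le C(d,n,u)\,\eta^{-2k}\|f\|_\infty\,\E\big(M^k|Z|_k\big).
\]
This is clear for $k=0$. To go from $k$ to $k+1$, apply (\ref{IP}) with $g=\partial_\beta f$, then the claim to $(u_1,Z_1)$ and $(u_2,Z_2)$, and then (\ref{Z}). Finally take $k=n$ and $Z=1$, and note that $M^n\le\cC_n(F)$. $\square$

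\section{Regularization Lemma}

A super kernel is a Schwartz function $\phi$ on $\R^d$ with integral one, all of whose moments of positive order vanish. An example is the inverse Fourier transform of an even real function of $C_c^\infty$ which equals one near the origin. We fix any super kernel and write $\phi_\delta=\delta^{-d}\phi(\cdot/\delta)$ and $f_\delta=f*\phi_\delta$. We also fix $\Psi\in\cU$ with $0\le\Psi\le1$ and $\Psi=1$ on $[1,\infty)$. The next statement is Lemma 3.1 of \cite{BCP}.

\begin{lemma}\label{RL}
Let $F\in\cE^d$, $f\in C_b^\infty(\R^d)$ and $q,m\in\mathbb N$. For $|\gamma|=m$ and all $\delta,\eta>0$,
\[
|\E(\partial_\gamma f(F))-\E(\partial_\gamma f_\delta(F))|\le C\Big(\|\partial_\gamma f\|_\infty\PP(\Delta_F\le\eta)+\frac{\delta^q}{\eta^{2(q+m)}}\|f\|_\infty\,\cC_{q+m,1}(F)\Big).
\]
\end{lemma}

\textbf{Proof.} Insert $1=(1-\Psi(\Delta_F/\eta))+\Psi(\Delta_F/\eta)$ in both expectations. The first part contributes at most $(1+\|\phi\|_1)\|\partial_\gamma f\|_\infty\PP(\Delta_F\le\eta)$. The second part contributes $h(0)-h_\delta(0)$, where
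\[
h(x)=\E\big(\partial_\gamma f(F+x)\,\Psi(\Delta_F/\eta)\big).
\]
Since the moments of $\phi$ vanish, Taylor's formula gives $|h(0)-h_\delta(0)|\le C\delta^q\max_{|\alpha|=q}\|\partial_\alpha h\|_\infty$. Lemma \ref{key}, applied to $f(\cdot+x)$ with $n=q+m$, bounds this maximum. $\square$

\subsection{Convergence in total variation distance}

Set $\|f\|_{k,\infty}=\sum_{|\alpha|\le k}\|\partial_\alpha f\|_\infty$ and
\begin{align*}
d_k(F,G)&=\sup\{|\E(f(F))-\E(f(G))|:\ f\in C_b^\infty,\ \|f\|_{k,\infty}\le1\},\\
d_{CF}(F,G)&=\sup_{\xi\in\R^d}|\E(e^{\mathbf i\langle\xi,F\rangle})-\E(e^{\mathbf i\langle\xi,G\rangle})|.
\end{align*}
In \cite{BCP} only the derivatives of order exactly $k$ are constrained. Our $d_k$ is thus smaller, and the bounds below imply those for the distance used there. The total variation distance is $d_{TV}=d_0\le2$. By the regularity of Borel measures,
\begin{equation}\label{TV}
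d_{TV}(F,G)=2\sup\{\E(f(F))-\E(f(G)):\ f\in C_c^\infty(\R^d),\ 0\le f\le1\}.
\end{equation}

\begin{theorem}\label{main}
Let $p\ge1$ and $p'\ge0$ be integers and let $\varepsilon\in(0,1)$. Put $r=\max\{4p,p'\}/\varepsilon$ and take an integer $q\ge r/2$. Let $F,G\in\cE^d$, let $H>0$ be a random variable, and suppose that
\[
B:=1+\cC_{q,1}(F)+\cC_{q,1}(G)+\E(\Delta_F^{-r})+\E(H^{-r})<\infty .
\]
\textbf{A.} One has
\[
d_{TV}(F,G)\le CB^{1/4}\big(d_p(F,G)+d_{p'}(\Delta_G,H)\big)^{1-\varepsilon}.
\]
\textbf{B.} For $p=d$, the same bound holds with $d_{CF}(F,G)$ in place of $d_p(F,G)$ and $B+\E(|F|^q)$ in place of $B$.
\end{theorem}

\textbf{Proof. A.} Let $\mathbf d$ be the sum of the two distances on the right. Take $\eta\in(0,1]$ and $\delta=\eta^4$, so that
\[
\delta^q\eta^{-2q}\le\eta^r,\qquad \delta^{-p}\le\eta^{-r\varepsilon},\qquad \eta^{-p'}\le\eta^{-r\varepsilon}.
\]
Markov's inequality gives $\PP(\Delta_F\le\eta)\le B\eta^r$. The function $1-\Psi(\cdot/2\eta)$ lies between the indicators of $(-\infty,\eta]$ and $(-\infty,2\eta]$. Using it as a test function we get
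\[
\PP(\Delta_G\le\eta)\le\PP(H\le2\eta)+C\eta^{-p'}d_{p'}(\Delta_G,H)\le C(B\eta^r+\eta^{-r\varepsilon}\mathbf d).
\]
Let $f$ be as in (\ref{TV}). Lemma \ref{RL} with $m=0$, applied to $F$ and to $G$, yields
\begin{equation}\label{three}
|\E(f(F))-\E(f(G))|\le C(B\eta^r+\eta^{-r\varepsilon}\mathbf d)+|\E(f_\delta(F))-\E(f_\delta(G))|.
\end{equation}
As $\|f_\delta\|_{p,\infty}\le C\delta^{-p}$, the last term is at most $C\eta^{-r\varepsilon}\mathbf d$. Therefore
\begin{equation}\label{opt}
d_{TV}(F,G)\le C(B\eta^r+\eta^{-r\varepsilon}\mathbf d),\qquad 0<\eta\le1 .
\end{equation}
Put $t=B^\varepsilon\mathbf d$. If $0<t<1$, the choice $\eta^r=t/B$ gives $d_{TV}(F,G)\le C(t+t^{1-\varepsilon})\le2Ct^{1-\varepsilon}$. A bound of this form is trivial for $t\ge1$, and for $t=0$ we let $\eta\to0$. It remains to note that $\varepsilon(1-\varepsilon)\le1/4$.

\textbf{B.} Let $B$ and $\mathbf d$ be modified as in the statement. Given $f$ as in (\ref{TV}), multiply it by a smooth cut-off to obtain a function $g$ with $0\le g\le f$, equal to $f$ for $|x|\le1/\delta$ and to zero for $|x|\ge2/\delta$. Then
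\[
\E(f(F))-\E(f(G))\le\PP(|F|>1/\delta)+\E(g(F))-\E(g(G)),
\]
and $\PP(|F|>1/\delta)\le B\delta^q\le B\eta^r$. We apply (\ref{three}) to $g$. By Fourier inversion, Cauchy--Schwarz and Plancherel,
\[
|\E(g_\delta(F))-\E(g_\delta(G))|\le\|g\|_2\|\phi_\delta\|_2\,d_{CF}(F,G)\le C\delta^{-d}\,\mathbf d .
\]
So (\ref{opt}) holds again, and we conclude as before. $\square$

\medskip

In \cite{BCP} the non degeneracy of $F$ is measured by
\[
\cQ_q(F)=\cC_{q,2}(F)\,\big(\E(\Delta_F^{-2q})\big)^{1/2}.
\]
The choice $H=\Delta_F$ gives the main result of that paper in this notation.

\begin{corollary}\label{cor}
Let $p,p',\varepsilon,q$ be as in Theorem \ref{main}, and let $F,G\in\cE^d$ with $\E(\Delta_F^{-2q})<\infty$. Then
\[
d_{TV}(F,G)\le C\big(1+\cQ_q(F)+\cC_{q,1}(G)\big)\big(d_p(F,G)+d_{p'}(\Delta_F,\Delta_G)\big)^{1-\varepsilon}.
\]
For $p=d$ one may replace $d_p(F,G)$ by $d_{CF}(F,G)$, after adding $(\E(|F|^q))^{1/4}$ to the first bracket.
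\end{corollary}

\textbf{Proof.} Write $\cQ_q(F)=bc$, with $b^2=\E(\Delta_F^{-2q})$ and $c=\cC_{q,2}(F)$. With $s=|F|_{1,q+1}$ we have $\Delta_F\le s^{2d}$ and $\cC_q(F)\ge s^q(1+s)^{4dq}$. Hence $\cC_q(F)\ge\Delta_F^{\theta q}$ for $\theta=1/2$ and for $\theta=2$, and Jensen's inequality gives $c\ge b^{-\theta}$. The two values of $\theta$ yield $b\le\cQ_q(F)^2$ and $c\le\cQ_q(F)^2$. Since $r\le2q$, for $H=\Delta_F$ we obtain
\[
B\le1+c+\cC_{q,1}(G)+2(1+b^2)\le C\big(1+\cQ_q(F)+\cC_{q,1}(G)\big)^4.\qquad\square
\]

\begin{remark}\rm
Corollary \ref{cor} contains Proposition 3.10 of \cite{BCP}. The order used there, $q=\max\{[4p/\varepsilon]+1,[p'/2\varepsilon]+1\}$, with $8d$ in place of $4p$ in the case of $d_{CF}$, satisfies $q\ge r/2$. The moment of $F$ in the bound for $d_{CF}$ is not displayed in that proposition. However, its proof uses moments of both $F$ and $G$, and Section \ref{moment} shows that some dependence of this kind is necessary.
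\end{remark}

\begin{remark}\rm
Theorem \ref{main} gives Proposition 3.11 of \cite{BCP}, with two misprints corrected according to the proof given there. The variable compared with $H$ is $\Delta_G$, not $\Delta_F$. The order $2/\varepsilon$ of the moment of $H^{-1}$ refers to an auxiliary $\varepsilon$, which is renamed at the end of that proof; in terms of the final $\varepsilon$ this order is $r$. If $G$ is also non degenerate, the choice $H=\Delta_G$ gives $d_{TV}(F,G)\le CB^{1/4}d_p(F,G)^{1-\varepsilon}$.
\end{remark}

\section{Examples}

\subsection{Euler Scheme}

Let $F$ be the value at a time $t>0$ of a diffusion with $C_b^\infty$ coefficients which satisfy H\"ormander's condition at the starting point. Let $G_n$ be the value at time $t$ of its Euler scheme with step $1/n$. We take the following standard facts as given \cite{KS,TT,BT}. One has $\Delta_F^{-1}\in\cap_pL^p$, and for each $q$ the constants $\cC_{q,1}(G_n)$ are bounded in $n$. Moreover $d_6(F,G_n)\le K/n$ and $\|\Delta_F-\Delta_{G_n}\|_4\le K/\sqrt n$ for some constant $K$.

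Following the localization in \cite{BT}, choose $H=\max\{\Delta_{G_n},\Delta_F/2\}$. Its negative moments are bounded uniformly in $n$, and
\[
d_1(\Delta_{G_n},H)\le\E\Big(\frac{\Delta_F}2\,1_{\{|\Delta_F-\Delta_{G_n}|>\Delta_F/2\}}\Big)\le2\,\E\Big(\frac{(\Delta_F-\Delta_{G_n})^2}{\Delta_F}\Big)=O(1/n).
\]
Theorem \ref{main} gives $d_{TV}(F,G_n)=O(n^{-1+\varepsilon})$, whereas the choice $H=\Delta_F$ made in \cite[Section 4.1]{BCP} leads to $O(n^{-1/2+\varepsilon})$. This only illustrates the freedom in the choice of $H$: Rey \cite{Re} obtains the rate $1/n$ by an analysis specific to Markov chains.

\subsection{Characteristic functions and moments}\label{moment}

We show that the bound for $d_{CF}$ fails if the constant depends only on $\cQ_q(F)$ and $\cC_{q,1}(G)$. For $N\ge1$, let $\rho$ be the centred Gaussian density of variance $N^2$. Equip $\Omega=\R^2$ with the probability density
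\[
\pi(x,y)=c_N\,\rho(x)\rho(y)\big(1+\tfrac12\sin(y^2/N)\big).
\]
Take $\cE=C_p^\infty(\R^2)$, $D=\nabla$, $L=\partial_x^2+\partial_y^2+\nabla\log\pi\cdot\nabla$, $F=x$ and $G=y$. Then $\Delta_F=\Delta_G=1$ and $|LF|_q+|LG|_q\le C(1+|x|/N+|y|/N)^{q+1}$. So $\cQ_q(F)$ and $\cC_{q,1}(G)$ are bounded in $N$. On the other hand, a Gaussian integration gives
\[
\Big|\int\rho(y)\,e^{\mathbf i(\tau y^2/N+\xi y)}dy\Big|\le(2|\tau|N)^{-1/2},\qquad \tau\ne0,\ \xi\in\R .
\]
As $N\to\infty$, it follows that $c_N\to1$ and $d_{CF}(F,G)\to0$, while $\E(\sin(G^2/N))-\E(\sin(F^2/N))\to1/4$. Thus $d_{TV}(F,G)$ does not tend to zero.

\end{document}
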